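\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Brelot--Choquet problem on plane domains\\ and surfaces of finite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a hyperbolic Riemann surface, we study the gradient lines of the Green
function that issue from its pole. The Brelot--Choquet problem asks whether
almost all of them converge in the Martin compactification. We prove that they
do in every plane domain, with no assumption on the boundary, and that their
mean length for the Martin metric is then at most $\log 2$. On an arbitrary
surface we prove the convergence of almost every line tending to a planar end,
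which solves the problem for all surfaces of finite genus. The proofs rest on a
bound, sharp in the plane, for the flux of Green lines through the level curves
of the Martin kernel. We obtain it by a reflection argument in coordinates
adapted to that kernel.
\end{abstract}

\section{Introduction}

Let $X$ be a hyperbolic Riemann surface and let $G$ be its Green function,
normalized by $-\Delta G(z,\cdot)=\delta_z$. Gradients, the length element
$d\ell$ and the area element $dA$ refer to a smooth conformal metric, whose
choice plays no role. We fix a point $o\in X$ and set $u:=G(o,\cdot)$. There is
a holomorphic coordinate $\zeta$ centered at $o$ in which
$u=-\frac1{2\pi}\log|\zeta|$. For $\theta\in\T:=\R/\mathbb Z$, the \emph{Green
line} $\gamma_\theta$ is the maximal trajectory of $-\nabla u$ that starts along
the ray $\arg\zeta=2\pi\theta$. We parametrize it by the value of $u$, so that
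$u(\gamma_\theta(t))=t$. It is called \emph{regular} if it is defined for all
$t>0$, in which case it leaves every compact set as $t\to0$. Brelot and Choquet
\cite{BC} proved that almost every Green line is regular for the Lebesgue
measure $d\theta$ of total mass one. These curves are the natural substitute for
the radii of the unit disc.

The natural substitute for the unit circle is the Martin boundary. For
$z\in X\setminus\{o\}$, the Martin kernel
$$
K_z(w):=\frac{G(z,w)}{G(o,w)}
$$
is a continuous function of $w\in X$ with values in $[0,\infty]$. Choose a dense
sequence $(z_j)_{j\geq1}$ in $X\setminus\{o\}$, set $F(\lambda):=\lambda/(1+\lambda)$
and define the Martin metric by
$$
d_M(w,w'):=\sum_{j\geq1}2^{-j}\,\bigl|F(K_{z_j}(w))-F(K_{z_j}(w'))\bigr|.
$$
The completion $X^M$ of $(X,d_M)$ is the Martin compactification; as a
topological space it does not depend on the sequence. We denote by $\omega$ the
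harmonic measure at $o$ on $X^M\setminus X$, that is, the probability measure on
the minimal boundary points that represents the constant function $1$. For this
material we refer to \cite{CC,Ha83}.

The \emph{Brelot--Choquet problem} is the following question, see \cite{BC,Br}
and \cite[Chapter VI]{Ha83}: does almost every Green line converge in $X^M$? The
answer is classical when $X$ is a finitely connected plane domain. Hasumi
\cite{Ha76,Ha83} answered it affirmatively for surfaces of Parreau--Widom type.
When $u$ tends to zero at infinity, this hypothesis means that the values of $u$
at its critical points have a finite sum. It is restrictive even in the plane. It
forces the existence of non-constant bounded holomorphic functions \cite{Wi}, and
so it fails for the complement of the middle-thirds Cantor set. To our knowledge,
Hasumi's theorem is the most general positive answer in the literature.

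The analogous question is well understood for compactifications defined by
functions of finite Dirichlet integral. Such functions have limits along almost
every Green line (Godefroid \cite{Go}), and almost every Green line converges to
a point of the Kuramochi boundary (Maeda \cite{Ma}); see also \cite{Ik,NS}. The
length--area argument behind these results does not apply to $K_z$. The natural
energy of the Martin kernel carries the weight $u$, so it only controls
$\int t\,|f'(t)|^2dt$ for the restriction $f$ of the kernel to a Green line. This
integral converges at $0$ for $f(t)=\sin\log\log(1/t)$. In the discrete setting,
where Green lines correspond to the vertical lines of a square tiling, related
results identify the Poisson boundary of a planar graph \cite{Ge} and the Martin
boundary of a plane triangulation of bounded degree \cite{HP}.

Our first result solves the problem for all plane domains, in a quantitative
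form. We denote by $N_z(\theta,\lambda)\in\{0,1,\dots,\infty\}$ the number of
sign changes of the function $K_z\circ\gamma_\theta-\lambda$.

\begin{theorem}\label{THMplane}
Let $X$ be a domain of the Riemann sphere that has a Green function, and let
$o\in X$. Then the following properties hold.
\begin{itemize}
\item[(i)] For every $z\in X\setminus\{o\}$ and every $\lambda>0$,
$$
\int_\T N_z(\theta,\lambda)\,d\theta\leq\min\{1,1/\lambda\}.
$$
\item[(ii)] The lengths of the Green lines for the Martin metric satisfy
$$
\int_\T \operatorname{length}_{d_M}(\gamma_\theta)\,d\theta\leq\log2.
$$
\item[(iii)] Almost every Green line converges in $X^M$ to a minimal boundary
point, and the law of the limit is $\omega$.
\end{itemize}
\end{theorem}

The bound in (i) is the best possible for every $\lambda$, already among round
annuli (Appendix \ref{APPsharp}). The key idea of the proof is to use as
coordinates the kernel $x=K_z$ and the stream function $y$ of the divergence-free
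vector field $u^2\nabla K_z$. In these coordinates, the function $\phi=1/u$
satisfies
$$
\phi_{xx}-\tfrac13\bigl(\phi^{-3}\bigr)_{yy}\leq0 .
$$
The geometry of the domain has disappeared from this inequality, which is
invariant under the reflections $x\mapsto2\lambda-x$. Comparing $\phi$ with its
mirror image bounds $\int|\phi_x|\,dy$, and this integral is exactly the unsigned
flux of Green lines through the curve $\{K_z=\lambda\}$. Planarity serves to
control the critical points of $K_z$, at which the coordinates break down.

The tools that we combine are classical. Counting critical points of planar
elliptic equations by their index goes back to Hartman and Wintner \cite{HW}, see
also \cite{AM}. The comparison uses Kato's inequality \cite{Ka}, in the spirit of
the method of moving planes and of Kru\v zkov's $L^1$ estimates \cite{Kr}.

The argument can be localized. Recall that an end of $X$ is \emph{planar} if it
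has a neighborhood homeomorphic to a plane domain. Every regular Green line
tends to an end of $X$.

\begin{theorem}\label{THMends}
Let $X$ be a hyperbolic Riemann surface and let $o\in X$. Then almost every Green
line that tends to a planar end converges in $X^M$ to a minimal boundary point.
\end{theorem}

On a surface of finite genus all the ends are planar. This gives the first case
of the following statement.

\begin{corollary}\label{COR}
Let $X$ be a hyperbolic Riemann surface. Assume that $X$ has finite genus or,
more generally, that Brownian motion on $X$ almost surely tends to a planar end.
Then for every pole $o$, almost every Green line converges in $X^M$ to a minimal
boundary point, and the law of the limit is $\omega$.
\end{corollary}

We make no claim about the lines that tend to non-planar ends, so our results do
not contain the infinite genus case of Hasumi's theorem. Nor do we treat domains
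of $\R^n$ with $n\geq3$, since our change of coordinates is two-dimensional.

Section \ref{SECplane} contains the proof of Theorem \ref{THMplane}, and Section
\ref{SECends} those of Theorem \ref{THMends} and Corollary \ref{COR}. Both
sections rely on a flux estimate, Proposition \ref{PROPflux}, which is proved in
Section \ref{SECflux}. The standard facts that we need, and the computation
showing sharpness, are gathered in the appendices.

\section{Proof of Theorem \ref{THMplane}}\label{SECplane}

We shall replace the boundary of $X$ by a large smooth potential. We are thus led
to consider two smooth positive functions $p,q$ on an open subset of a Riemann
surface such that
\begin{equation}\label{EQpq}
\Delta p=Vp,\qquad\Delta q=Vq,\qquad\text{with }V\geq0\text{ smooth}.
\end{equation}
Their quotient $k:=q/p$ satisfies
\begin{equation}\label{EQk}
\operatorname{div}\bigl(p^2\nabla k\bigr)=p\,\Delta q-q\,\Delta p=0 .
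\end{equation}
Outside the critical points of $k$ we set $Z:=\nabla k/|\nabla k|^2$, so that $k$
increases at unit speed along the flow $\varphi_s$ of $Z$. On the level curves of
$k$ we use the unit normal $\nu:=\nabla k/|\nabla k|$ and the length element
$$
dy:=p^2\,|\nabla k|\,d\ell .
$$
The next result is the core of the paper. Its proof is postponed to Section
\ref{SECflux}.

\begin{proposition}\label{PROPflux}
Let $p,q$ be as in \eqref{EQpq}, let $\lambda,d>0$, and let $L$ be a relatively
open subset of $\{k=\lambda,\ \nabla k\neq0\}$ on which $\varphi_s$ is defined
for all $|s|<d$. Then for every smooth function $\chi\geq0$ with compact support
in $L$,
\begin{equation}\label{EQflux}
\int_L\chi\,|\partial_\nu p|\,d\ell\;\leq\;\frac1d\int_L\chi\,|\nabla(q-\lambda p)|\,d\ell
\;+\;\frac{d\,M^3}{6}\int_L|\chi_{yy}|\,dy .
\end{equation}
Here $M$ is the supremum of $p(\varphi_s(w))$ for $|s|<d$ and
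$w\in\operatorname{supp}\chi_{yy}$, and the last term is zero if
$\chi_{yy}\equiv0$.
\end{proposition}

We first apply it on the whole sphere $\widehat\C$.

\begin{lemma}\label{LEMsphere}
Let $o\neq z$ be points of $\widehat\C$, and let $V\geq0$ be a smooth function on
$\widehat\C$, not identically zero, that vanishes near $o$ and $z$. Let $p,q$ be
the positive solutions of $(-\Delta+V)p=\delta_o$ and $(-\Delta+V)q=\delta_z$.
Then $k=q/p$ has no critical point in $\widehat\C\setminus\{o,z\}$, and
$$
\int_{\{k=\lambda\}}|\partial_\nu p|\,d\ell\leq\min\{1,1/\lambda\}\qquad\forall\lambda>0 .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMsphere}]
In polar coordinates centered at $o$, the function $p+\frac1{2\pi}\log r$ is
smooth, and $q$ is smooth and positive. Hence $k$ tends to $0$ at $o$, and
$$
p^2\,\partial_rk=p\,\partial_rq-q\,\partial_rp=\frac{q(o)}{2\pi r}+O(|\log r|).
$$
So $\nabla k$ is transverse to all small circles around $o$. In the same way, $k$
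tends to $+\infty$ at $z$ and $\nabla k$ is transverse to all small circles around
$z$. The sphere minus two small discs is an annulus. By the Poincar\'e--Hopf
theorem, the indices of the zeros of $\nabla k$ in this annulus add up to zero.
They are all negative by \eqref{EQk} and Lemma \ref{LEMindex}, so there is no
zero.

Consequently $k:\widehat\C\setminus\{o,z\}\to(0,\infty)$ is a proper submersion.
For $\lambda>0$, the curve $L:=\{k=\lambda\}$ is compact and $\varphi_s$ is
defined on $L$ for $|s|<\lambda$. Proposition \ref{PROPflux} with $d=\lambda$ and
$\chi\equiv1$ gives
\begin{equation}\label{EQa}
\int_L|\partial_\nu p|\,d\ell\leq\frac1\lambda\int_L|\nabla h|\,d\ell,
\qquad\text{where }h:=q-\lambda p .
\end{equation}
The curve $L$ bounds the region $\{h>0\}$, which contains $z$ but not $o$, and
in which $\Delta h=Vh-\delta_z$. The divergence theorem yields
$$
\int_L|\nabla h|\,d\ell=1-\int_{\{h>0\}}Vh\,dA\leq1 .
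$$
The same computation for $-h$ in the region $\{h<0\}$, which contains $o$, gives
$\int_L|\nabla h|\,d\ell\leq\lambda$. We conclude by \eqref{EQa}.
\end{proof}

Let now $X\subset\widehat\C$ be as in Theorem \ref{THMplane}. Fix
$z\in X\setminus\{o\}$ and write $v:=G(z,\cdot)$ and $K:=K_z=v/u$.

\begin{lemma}\label{LEMvar}
For every continuous function $g:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{EQvar}
\int_\T\int_0^\infty g\bigl(K(\gamma_\theta(t))\bigr)\,
\Bigl|\frac{d}{dt}K(\gamma_\theta(t))\Bigr|\,dt\,d\theta
\leq\int_0^\infty g(\lambda)\min\{1,1/\lambda\}\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMvar}]
Exhaust $X$ by relatively compact, smoothly bounded domains $X_n$ containing $o$
and $z$. Their Green functions increase to $G$. By Lemma \ref{LEMpenal}(a) and a
diagonal argument, there are potentials $V_n$ as in Lemma \ref{LEMsphere}, with
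$V_n=0$ on $X_n$, for which the corresponding functions $p_n,q_n$ converge to
$u,v$ locally uniformly in $X\setminus\{o,z\}$. These functions are harmonic in
$X_n\setminus\{o,z\}$, so their derivatives converge as well. Set $k_n:=q_n/p_n$.
By the coarea formula and Lemma \ref{LEMsphere},
$$
\int_{\widehat\C}g(k_n)\,|\nabla k_n\cdot\nabla p_n|\,dA
=\int_0^\infty g(\lambda)\int_{\{k_n=\lambda\}}|\partial_\nu p_n|\,d\ell\,d\lambda
\leq\int_0^\infty g(\lambda)\min\{1,1/\lambda\}\,d\lambda .
$$
By Fatou's lemma, $\int_Xg(K)\,|\nabla K\cdot\nabla u|\,dA$ obeys the same bound.
By Lemma \ref{LEMarea}, this integral dominates the left-hand side of
\eqref{EQvar}.
\end{proof}

We can now finish the proof of Theorem \ref{THMplane}. Fix $\lambda>0$, and let
$g_\epsilon\geq0$ be continuous, of integral one, and supported in
$[\lambda-\epsilon,\lambda+\epsilon]$. Suppose that $K\circ\gamma_\theta-\lambda$
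has at least $m$ sign changes. For $\epsilon$ small enough, $K\circ\gamma_\theta$
then runs through this interval at least $m$ times, and the inner integral in
\eqref{EQvar} with $g=g_\epsilon$ is at least $m$. Letting $\epsilon\to0$, we
obtain (i) from Fatou's lemma.

Next, take $g=F'$. Then \eqref{EQvar} says that the total variation of
$F\circ K_z\circ\gamma_\theta$ has mean value at most
$$
\int_0^1\frac{d\lambda}{(1+\lambda)^2}+\int_1^\infty\frac{d\lambda}{\lambda(1+\lambda)^2}
=\frac12+\Bigl(\log2-\frac12\Bigr)=\log2 .
$$
Summing over $z=z_j$ with the weights $2^{-j}$ gives (ii). In particular, almost
every Green line is regular and has finite length for $d_M$, so it converges in
$X^M$. The rest of (iii) follows from Lemma \ref{LEMlaw}. This proves Theorem
\ref{THMplane}.

\section{Proof of Theorem \ref{THMends}}\label{SECends}

In this section $X$ is an arbitrary hyperbolic Riemann surface. The proof has two
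parts. In the first we transfer a planar neighborhood of an end to the plane and
bound the number of critical points. In the second we apply Proposition
\ref{PROPflux} with a cut-off function.

\subsection{First part of the proof}

Let $(W_i)$ be an exhaustion of $X$ by compact, connected, smoothly bounded
subsurfaces. If a regular Green line tends to a planar end, then for all large
$i$ it eventually stays in a planar component of $X\setminus W_i$. There are
countably many such components and countably many points $z_j$. By the definition
of $d_M$ and Lemma \ref{LEMlaw}, Theorem \ref{THMends} therefore reduces to the
following statement.

\begin{proposition}\label{PROPend}
Let $z\in X\setminus\{o\}$, let $W$ be one of the $W_i$, with $o$ and $z$ in its
interior, and let $E$ be a planar component of $X\setminus W$. Then $K_z$ has a
limit in $[0,\infty]$ along almost every Green line that eventually stays in $E$.
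\end{proposition}

Write again $v:=G(z,\cdot)$ and $K:=v/u$. A small neighborhood of $\overline E$
in $X$ is planar, so by Koebe's theorem it embeds conformally in $\widehat\C$.
The boundary of $E$ in $X$ becomes a finite union of disjoint smooth Jordan
curves. They bound a compact region $N$ containing $E$, and we may assume that
$N\subset\C$. From now on we use the Euclidean metric on $N$.

\begin{lemma}\label{LEMapprox}
There are smooth positive functions $p_n,q_n$ on $N$, satisfying \eqref{EQpq}
with potentials $V_n\geq0$, that converge to $u,v$ with all their derivatives on
the compact subsets of $E$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMapprox}]
Let $X_n$ be an exhaustion of $X$ by relatively compact, smoothly bounded domains
containing $W$, and let $G_n$ be their Green functions. The function
$G_n(o,\cdot)$ is harmonic in $O_n:=X_n\cap E$, positive on $\partial N$, and zero
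on the rest of $\partial O_n$. The same holds for $G_n(z,\cdot)$. By Lemma
\ref{LEMpenal}(b), both functions are locally uniform limits in $O_n$ of positive
solutions of $\Delta f=m\rho_nf$ in $N$, as $m\to\infty$, where $\rho_n\geq0$
vanishes on $O_n$. Since $G_n$ increases to $G$, a diagonal argument gives locally
uniform convergence in $E$. The approximating functions are harmonic in $O_n$, so
their derivatives converge too.
\end{proof}

The function $K$ is not constant on the connected surface $X\setminus\{o,z\}$.
Its critical points there are thus isolated, by Lemma \ref{LEMindex}. Hence we can
choose, inside a collar of $\partial N$, a compact set $A\subset E$ free of
critical points of $K$ and consisting of one closed annulus parallel to each
component of $\partial N$. Let $\tau:A\to[0,4]$ be the collar coordinate,
increasing away from $\partial N$. For $a\in[0,4]$, we denote by $N(a)\subset N$
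the compact region bounded by the curves $\{\tau=a\}$. Set $k_n:=q_n/p_n$.

\begin{lemma}\label{LEMcrit}
After extraction of a subsequence, there is a finite set
$\Lambda\subset[0,\infty]$ with the following property. Every neighborhood of
$\Lambda$ contains, for $n$ large, the values of $k_n$ at all its critical points
in $N(0)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMcrit}]
For $n$ large, $\nabla k_n$ does not vanish on $A$, and it has the same winding
numbers as $\nabla K$ along the components of $\partial N(0)$. So the sum of the
indices of its zeros in $N(0)$ does not depend on $n$. By Lemma \ref{LEMindex},
each of these indices is at most $-1$. The number of zeros is therefore bounded,
and we conclude by compactness of $[0,\infty]$.
\end{proof}

\subsection{Second part of the proof}

\begin{lemma}\label{LEMlocal}
For every compact interval $I\subset(0,\infty)\setminus\Lambda$ there is $C>0$
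such that, for all large $n$,
$$
\int_{\{k_n=\lambda\}\cap N(3)}|\partial_\nu p_n|\,d\ell\leq C\qquad\forall\lambda\in I .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMlocal}]
All the constants below are independent of $\lambda\in I$ and of $n$, provided
that $n$ is large. On $A$, the functions $p_n$, $q_n$ and $|\nabla k_n|$ are
bounded from above and away from zero, and the derivatives of $p_n$ and $q_n$ up
to order two are bounded. By this and Lemma \ref{LEMcrit}, there is $d>0$ such
that
\begin{itemize}
\item[(a)] $k_n$ has no critical point in $N(0)$ whose value is within distance
$d$ of $I$;
\item[(b)] the field $Z_n:=\nabla k_n/|\nabla k_n|^2$ satisfies
$d\,|Z_n\cdot\nabla\tau|<1$ on $A$.
\end{itemize}
Let $L$ be the intersection of $\{k_n=\lambda\}$ with the interior of $N(1)$. By
(b), a trajectory of $Z_n$ starting on $L$ cannot reach $\partial N(0)$ in a time
$|s|<d$. By (a), it is therefore defined for all $|s|<d$. By (b) again, it remains
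in $A$ if it starts in $\{2\leq\tau\leq3\}$.

Set $h:=q_n-\lambda p_n$ and $h_+:=\max\{h,0\}$. Since $\nabla h=p_n\nabla k_n$
does not vanish on $L$, the distributional Laplacian of $h_+$ in the interior of
$N(1)$ is the sum of $V_nh_+\geq0$ and of the measure $|\nabla h|\,d\ell$ on $L$.
Fix a smooth function $\psi_1\geq0$, equal to $1$ on $N(2)$ and supported in the
interior of $N(1)$. As $\Delta\psi_1$ is supported in $A$ and $h_+\leq q_n$, we
get
\begin{equation}\label{EQmass}
\int_{L\cap N(2)}|\nabla h|\,d\ell\leq\int h_+\,\Delta\psi_1\,dA\leq C_1 .
\end{equation}

Fix also a smooth function $\psi_2$ with values in $[0,1]$, equal to $1$ on $N(3)$
and supported in the interior of $N(2)$. We apply Proposition \ref{PROPflux} to
$p_n,q_n$, with $\chi:=\psi_2|_L$. The first term on the right-hand side of
\eqref{EQflux} is at most $C_1/d$, by \eqref{EQmass}. As for the second one,
$\chi_{yy}$ is supported in $\{2\leq\tau\leq3\}$, so $M\leq\max_Ap_n$ is bounded.
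Up to sign, $\partial_y$ is the derivative along the field obtained by rotating
$\nabla k_n/(p_n^2|\nabla k_n|^2)$ through a right angle. This field is bounded in
$C^1$ on $A$, so $\chi_{yy}$ is bounded. Finally $dy=p_n|\nabla h|\,d\ell$ on $L$,
so \eqref{EQmass} bounds the $y$-length of the support of $\chi_{yy}$. The second
term is thus bounded as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROPend}]
Let $I$ be as in Lemma \ref{LEMlocal}, and let $U_I$ be the set of points of
$E\cap N(3)$ at which $K$ belongs to the interior of $I$. The coarea formula gives
$$
\int_{N(3)\cap\{k_n\in I\}}|\nabla k_n\cdot\nabla p_n|\,dA\leq C\,|I| .
$$
By Fatou's lemma, $|\nabla K\cdot\nabla u|$ is integrable on $U_I$. By Lemma
\ref{LEMarea}, for almost every $\theta$ we have
\begin{equation}\label{EQfinite}
\int_{\{t\,:\,\gamma_\theta(t)\in U_I\}}\Bigl|\frac{d}{dt}K(\gamma_\theta(t))\Bigr|\,dt<\infty
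\end{equation}
simultaneously for all such intervals $I$ with rational endpoints.

Fix such a $\theta$, and assume that $\gamma_\theta$ is regular and eventually
stays in $E$. The set $E\setminus N(3)$ is relatively compact in $X$, so
$\gamma_\theta$ eventually stays in $E\cap N(3)$. Suppose that
$K\circ\gamma_\theta$ has no limit. Since $\Lambda$ is finite, there is a
non-trivial interval $I$ as above that lies strictly between its lower and upper
limits. Then $K\circ\gamma_\theta$ runs through $I$ infinitely many times, which
contradicts \eqref{EQfinite}.
\end{proof}

This completes the proof of Theorem \ref{THMends}.

\begin{proof}[Proof of Corollary \ref{COR}]
Let $P_i$ be the union of the planar components of $X\setminus W_i$. A curve that
leaves every compact set is either eventually in $P_i$ or eventually outside
$P_i$. Apply property (G1) of Appendix \ref{APPgreen} to the indicator function
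of $P_i$ and let $t\to0$. We find that the measure of the set of Green lines that
are eventually in $P_i$ equals the probability that Brownian motion from $o$ is
eventually in $P_i$. As $i\to\infty$, this probability increases to $1$ by
assumption. Hence almost every Green line tends to a planar end, and we conclude
by Theorem \ref{THMends} and Lemma \ref{LEMlaw}.
\end{proof}

\section{Proof of Proposition \ref{PROPflux}}\label{SECflux}

\subsection{The change of coordinates}

Let $*$ be the Hodge operator on $1$-forms, so that $**=-1$ and
$d{*df}=\Delta f\,dA$. By \eqref{EQk}, the form $\eta:=p^2\,{*dk}$ is closed. We
orient $L$ so that the restriction of $\eta$ to $L$ is the length element $dy$,
and we consider the map
$$
\Psi:(-d,d)\times L\ni(s,w)\longmapsto\varphi_s(w).
$$
Since $\eta(Z)=0$ and $d\eta=0$, the flow of $Z$ preserves $\eta$. Therefore
$$
\Psi^*dk=ds\qquad\text{and}\qquad\Psi^*\eta=dy .
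$$
As $dk\wedge\eta=p^2|\nabla k|^2dA$, the map $\Psi$ is a local diffeomorphism, and
$ds\wedge dy$ is the pull-back of a positive area form. Set
$$
\phi:=\frac1{p\circ\Psi}\qquad\text{and}\qquad\beta(r):=-\frac1{3r^3}\quad(r>0).
$$
Note that $\beta$ is increasing.

\begin{lemma}\label{LEMpde}
On $(-d,d)\times L$ we have
\begin{equation}\label{EQpde}
\phi_{ss}+\bigl(\beta(\phi)\bigr)_{yy}\leq0 .
\end{equation}
Moreover, on $L$,
\begin{equation}\label{EQdict}
\phi(0,\cdot)\,dy=|\nabla(q-\lambda p)|\,d\ell\qquad\text{and}\qquad
|\phi_s(0,\cdot)|\,dy=|\partial_\nu p|\,d\ell .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMpde}]
We compute in the local coordinates $(s,y)$. The relation $dy=p^2\,{*ds}$ gives
$*ds=p^{-2}dy$ and $*dy=-p^2ds$. Since $\beta'(\phi)=p^4$, it follows that
$$
-{*dp}=p^2\,{*d\phi}=\phi_s\,dy-p^4\phi_y\,ds=\phi_s\,dy-\bigl(\beta(\phi)\bigr)_y\,ds .
$$
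Taking the exterior derivative, we obtain
$$
-Vp\,dA=\Bigl[\phi_{ss}+\bigl(\beta(\phi)\bigr)_{yy}\Bigr]\,ds\wedge dy,
$$
which proves \eqref{EQpde}. On $L$ we have $\nabla(q-\lambda p)=p\nabla k$ and
$$
\phi_s=Z\cdot\nabla(1/p)=-\frac{\partial_\nu p}{p^2|\nabla k|}.
$$
Together with $dy=p^2|\nabla k|\,d\ell$, these identities give \eqref{EQdict}.
\end{proof}

\subsection{The reflection argument}

The function $\check\phi(s,y):=\phi(-s,y)$ also satisfies \eqref{EQpde}. We set
$\mu:=\min\{\phi,\check\phi\}$.

\begin{lemma}\label{LEMkato}
We have $\mu_{ss}+(\beta(\mu))_{yy}\leq0$ in the sense of distributions.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMkato}]
For a smooth function $f$ of one variable, Kato's inequality states that
$(f_+)''\geq\mathbf 1_{\{f>0\}}f''$ in the sense of distributions. Writing
$\min\{f_1,f_2\}=f_2-(f_2-f_1)_+$, we deduce that
$$
\bigl(\min\{f_1,f_2\}\bigr)''\leq\mathbf 1_{\{f_1<f_2\}}f_1''+\mathbf 1_{\{f_1\geq f_2\}}f_2''.
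$$
We apply this to $\phi,\check\phi$ in the variable $s$, and to
$\beta(\phi),\beta(\check\phi)$ in the variable $y$. Since $\beta$ is increasing,
$\beta(\mu)=\min\{\beta(\phi),\beta(\check\phi)\}$, and the same set
$S:=\{\phi<\check\phi\}$ appears in both inequalities. Adding them gives
$$
\mu_{ss}+(\beta(\mu))_{yy}\leq
\mathbf 1_S\bigl[\phi_{ss}+(\beta(\phi))_{yy}\bigr]
+(1-\mathbf 1_S)\bigl[\check\phi_{ss}+(\beta(\check\phi))_{yy}\bigr]\leq0 .\qedhere
$$
\end{proof}

We may assume that the right-hand side of \eqref{EQflux} is finite. Define
$$
b(s):=\int_L\chi(y)\,\mu(s,y)\,dy\qquad\text{and}\qquad
B:=\frac{M^3}3\int_L|\chi_{yy}|\,dy .
$$
The function $b$ is continuous and non-negative on $(-d,d)$. We have
$|\beta(\mu)|\leq M^3/3$ on $(-d,d)\times\operatorname{supp}\chi_{yy}$. Testing the
inequality of Lemma \ref{LEMkato} against products of $\chi$ with non-negative
functions of $s$, we get
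$$
b''\leq-\int_L\chi_{yy}\,\beta(\mu)\,dy\leq B
$$
in the sense of distributions. Thus $b(s)-Bs^2/2$ is concave, and
\begin{equation}\label{EQconcave}
0\leq b(s)\leq b(0)+s\,b'(0^+)+\frac B2s^2\qquad\forall s\in(0,d).
\end{equation}
As $s\downarrow0$, we have $\mu(s,y)=\phi(0,y)-s\,|\phi_s(0,y)|+O(s^2)$ uniformly
on the support of $\chi$. Hence
$$
b(0)=\int_L\chi\,\phi(0,y)\,dy\qquad\text{and}\qquad
b'(0^+)=-\int_L\chi\,|\phi_s(0,y)|\,dy .
$$
Letting $s\uparrow d$ in \eqref{EQconcave}, we find
$$
\int_L\chi\,|\phi_s(0,y)|\,dy\leq\frac1d\int_L\chi\,\phi(0,y)\,dy+\frac{Bd}2 .
$$
By \eqref{EQdict}, this is \eqref{EQflux}. The proposition is proved.

\appendix

\section{Green lines and harmonic measure}\label{APPgreen}

Let $(\mathcal B_s)$ be Brownian motion on $X$ started at $o$. Almost surely
$u(\mathcal B_s)$ tends to $0$ at the lifetime of the path. So the first time
$\sigma_t$ at which $u(\mathcal B_s)=t$ is defined for every $t>0$, and it
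increases to the lifetime as $t\to0$. We use the following two classical results.
\begin{itemize}
\item[(G1)] Almost every Green line is regular. For every $t>0$, the image of
$d\theta$ under $\theta\mapsto\gamma_\theta(t)$ is the harmonic measure of
$\{u>t\}$ at $o$, that is, the law of $\mathcal B_{\sigma_t}$ (Brelot--Choquet
\cite{BC}).
\item[(G2)] Almost surely, $\mathcal B_s$ converges in $X^M$ at its lifetime, and
the law of the limit is $\omega$ (Doob \cite{Do}).
\end{itemize}

\begin{lemma}\label{LEMarea}
For every $z\neq o$ and every Borel function $f\geq0$ on $X$,
$$
\int_\T\int_0^\infty f(\gamma_\theta(t))\,\Bigl|\frac d{dt}K_z(\gamma_\theta(t))\Bigr|\,dt\,d\theta
\leq\int_Xf\,|\nabla K_z\cdot\nabla u|\,dA .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMarea}]
The map $(\theta,t)\mapsto\gamma_\theta(t)$ is injective on its open domain of
definition. Its inverse has components $u$ and, up to sign, a harmonic conjugate
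of $u$. Hence $d\theta\,dt=|\nabla u|^2dA$ on its image. It remains to observe
that $\frac d{dt}K_z(\gamma_\theta(t))=\nabla K_z\cdot\nabla u/|\nabla u|^2$, and
that at most one Green line passes through $z$.
\end{proof}

\begin{lemma}\label{LEMlaw}
Let $\Theta$ be the set of $\theta$ such that $\gamma_\theta$ is regular and has a
limit $\xi(\theta)$ in $X^M$ as $t\to0$. Then the image under $\xi$ of the
restriction of $d\theta$ to $\Theta$ is at most $\omega$. In particular
$\xi(\theta)$ is a minimal boundary point for almost every $\theta\in\Theta$. If
$\Theta$ has full measure, the image is equal to $\omega$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMlaw}]
Let $f\geq0$ be continuous on $X^M$. By dominated convergence, (G1) and (G2),
$$
\int_\Theta f(\xi(\theta))\,d\theta=\lim_{t\to0}\int_\Theta f(\gamma_\theta(t))\,d\theta
\leq\lim_{t\to0}\mathbb E\bigl[f(\mathcal B_{\sigma_t})\bigr]=\int f\,d\omega .
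$$
Equality holds if $\Theta$ has full measure.
\end{proof}

\section{Critical points and penalization}

The following result is classical, see \cite{HW,AM}.

\begin{lemma}\label{LEMindex}
Let $\kappa>0$ be smooth on a connected Riemann surface, and let $k$ be a
non-constant solution of $\operatorname{div}(\kappa\nabla k)=0$. Then the zeros of
$\nabla k$ are isolated and have negative index.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMindex}]
In a holomorphic coordinate $x_1+ix_2$, the function $f:=k_{x_1}-ik_{x_2}$
satisfies $|\bar\partial f|\leq C|f|$ locally. By the similarity principle, it is
locally the product of a holomorphic function and a non-vanishing continuous
function. By connectedness, it does not vanish identically on any open set. Its
zeros are therefore isolated and have positive index, and $\nabla k$ is a positive
multiple of $\bar f$.
\end{proof}

\begin{lemma}\label{LEMpenal}
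\begin{itemize}
\item[(a)] Let $O\subset\widehat\C$ be a smoothly bounded domain with
$\overline O\neq\widehat\C$, let $a\in O$, and let $\rho\geq0$ be a smooth function
with $\{\rho>0\}=\widehat\C\setminus\overline O$. As $m\to\infty$, the positive
solution of $(-\Delta+m\rho)f_m=\delta_a$ on $\widehat\C$ converges, locally
uniformly in $O\setminus\{a\}$, to the Green function of $O$ with pole $a$.
\item[(b)] Let $N\subset\C$ be a compact, smoothly bounded region, and let
$O\subset N$ be a smoothly bounded open set whose closure contains a collar of
$\partial N$. Let $\rho\geq0$ be smooth on $N$ with
$\{\rho>0\}=N\setminus\overline O$, and let $f>0$ be smooth on $\partial N$. The
solution of $\Delta f_m=m\rho f_m$ in $N$ with $f_m=f$ on $\partial N$ is positive.
As $m\to\infty$ it converges, locally uniformly in $O$, to the harmonic function
in $O$ with boundary values $f$ on $\partial N$ and $0$ on
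$\partial O\setminus\partial N$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMpenal}]
Let $(\mathcal B_s)$ be Brownian motion with generator $\Delta$ on the sphere or
the plane, started in $O$, and set
$e_m(s):=\exp\bigl(-m\int_0^s\rho(\mathcal B_r)\,dr\bigr)$. By the Feynman--Kac
formula, in case (a) the function $f_m$ is the density of the finite measure
$$
S\longmapsto\mathbb E_a\int_0^\infty\mathbf 1_S(\mathcal B_s)\,e_m(s)\,ds .
$$
In case (b), $f_m(w)=\mathbb E_w[e_m(T)f(\mathcal B_T)]$, where $T$ is the hitting
time of $\partial N$. When Brownian motion hits a smooth curve, it immediately
visits both sides of it. Hence, almost surely, $e_m(s)$ decreases to $1$ or to $0$
according as $s$ is smaller or larger than the first hitting time of the boundary
of $\{\rho>0\}$. By dominated convergence, $f_m$ decreases to the stated limit. The
convergence is locally uniform by Harnack's theorem.
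\end{proof}

\section{Sharpness}\label{APPsharp}

We show that the bound in Theorem \ref{THMplane}(i) cannot be improved for any
$\lambda>0$. Let $0<\alpha<\min\{1,1/\lambda\}$, and choose
$0<\epsilon<1-\alpha$ such that $(1-\epsilon)/\alpha>\lambda$. Take
$$
X=\{1<|w|<R\},\qquad o=R^{1-\alpha},\qquad z=R^\epsilon .
$$
The harmonic measure of the unit circle is $\alpha$ at $o$ and $1-\epsilon$ at $z$.

Let $f$ be a positive harmonic function in $\{1<|w|<R^\epsilon\}$ that vanishes on
the unit circle. Then
$$
f(re^{i\vartheta})=c_0\log r+\sum_{j\neq0}c_j\bigl(r^{|j|}-r^{-|j|}\bigr)e^{ij\vartheta}.
$$
Positivity gives $|c_j|\,(r^{|j|}-r^{-|j|})\leq c_0\log r$ for $1<r<R^\epsilon$.
Hence $\partial_rf=(1+o(1))\,c_0$ on the unit circle as $R\to\infty$, uniformly in
$f$. We apply this to $G(o,\cdot)$ and $G(z,\cdot)$, for which $2\pi c_0$ equals
$\alpha$ and $1-\epsilon$ respectively. It follows that the boundary values of
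$K_z$ on the unit circle tend uniformly to $(1-\epsilon)/\alpha>\lambda$.

The Green lines that end on this circle form a set of measure $\alpha$, and $K_z$
vanishes at $o$. For $R$ large, each of them therefore crosses the level $\lambda$.
Thus $\int_\T N_z(\theta,\lambda)\,d\theta\geq\alpha$, and $\alpha$ can be taken
arbitrarily close to $\min\{1,1/\lambda\}$.

\end{document}
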